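\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\p}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fip}{\varphi_r}
\newcommand{\fim}{\varphi_\ell}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\labelenumi}{(\alph{enumi})}
\renewcommand{\labelenumii}{(\roman{enumii})}
\allowdisplaybreaks

\begin{document}
\title{Cookie branching random walks with arbitrary offspring distributions}
\author{Claude}
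\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a cookie branching random walk on $\Z$, the first particles to arrive at a non-negative site branch and move by one rule, and all other particles by another. Bartsch, Kochler, Kochler, M\"uller and Popov determined when this process is recurrent, for bounded offspring distributions without deaths, and conjectured that finite variance is enough. We classify the process for all offspring distributions, allowing infinite means and deaths. The conjecture follows. On the critical line the means do not decide the answer in general: it is given by a series criterion, and there is a further phase transition governed by the offspring tails.
\end{abstract}

\section{Introduction and results}

An excited (or cookie) random walk changes its transition probabilities when it stands on a site for the first time. It goes back to Benjamini and Wilson \cite{BW}; see \cite{KZ} for a survey. A branching version, the \emph{cookie branching random walk} (CBRW), was introduced by Bartsch, Kochler, Kochler, M\"uller and Popov \cite{BKKMP}. They classified it as transient, weakly recurrent or strongly recurrent under two hypotheses: every particle has at least one child, and the number of children is bounded. They conjectured that the second hypothesis can be relaxed to finite variance. We know of no later progress on this question. In this paper we remove both hypotheses.

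In the related frog model with drift, heavy tails are known to matter, and the sharp criteria involve logarithms of the number of frogs per site \cite{GS,Ze}. The extreme displacement of a branching random walk (BRW), which enters our criterion, has been studied under moment conditions in \cite{LS,NZ,HZ}, among others.

We now describe the model. Let $\mu_c,\mu_0$ be probability distributions on $\N_0$ with means $m_c,m_0\in(0,\infty]$. Let $p_c,p_0\in(0,1)$, $q_c:=1-p_c$ and $q_0:=1-p_0$. At time $0$ there is one particle at the origin and one cookie on each site $x\ge0$. In each time step, independently for different particles, the following happens.
\begin{itemize}
\item A particle on a site with a cookie is replaced by a $\mu_c$-distributed number of children. Each of them independently steps to the right with probability $p_c$ and to the left with probability $q_c$.
\item Any other particle does the same with $\mu_0,p_0,q_0$.
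\end{itemize}
A cookie disappears once it has been used in this way, by one particle or by several simultaneously. The particles on the leftmost cookie form the \emph{leading process} (LP). Until it dies out, the LP is a Galton--Watson process (GWP) with mean
\[
a:=p_cm_c .
\]
It may later be restarted by particles arriving from behind. Let $\cS$ be the event that the population survives for ever, and $\cR\subset\cS$ the event that the origin is occupied at infinitely many times.

\begin{defi}
The process is \emph{transient} if $\p(\cR)=0$, \emph{weakly recurrent} if $0<\p(\cR)<\p(\cS)$, and \emph{strongly recurrent} if $\p(\cR)=\p(\cS)>0$.
\end{defi}

If $\mu_c(0)=\mu_0(0)=0$, this is the definition of \cite{BKKMP}. The \emph{BRW without cookies} is the process in which all particles use $\mu_0,p_0,q_0$. Its behaviour is classical (see e.g.\ \cite{GM}; we recall the proof of transience in Section~\ref{s2}).

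\begin{prop}\label{free}
The BRW without cookies is transient iff $4p_0q_0m_0^2\le1$ and it is not the simple symmetric random walk $(\mu_0(1)=1,\ p_0=\frac12)$.
\end{prop}

If it is transient and survives with positive probability, then $p_0\neq\frac12$. We then call it \emph{transient to the right} if $p_0>\frac12$ and \emph{transient to the left} if $p_0<\frac12$. In all transient cases we put
\[
\Delta:=\sqrt{1-4p_0q_0m_0^2},\qquad \fim:=\frac{1-\Delta}{2p_0m_0},\qquad \fip:=\frac{1-\Delta}{2q_0m_0}.
\]

Our criterion compares two deterministic sequences. For $*\in\{0,c\}$ let $F_*(s):=1-\sum_k\mu_*(k)(1-s)^k$. The first sequence is the probability $u_n$ that the BRW without cookies ever visits $-n$. It is the smallest solution in $[0,1]$ of
\begin{equation}\label{urec}
u_0=1,\qquad u_n=F_0(p_0u_{n+1}+q_0u_{n-1})\quad(n\ge1).
\end{equation}
The second is defined when $a>1$. Let $\pi$ be the positive solution of $F_c(p_c\pi)=\pi$, fix any $s_0\in(0,\pi)$, and define $s_n\downarrow0$ by $F_c(p_cs_{n+1})=s_n$. Set
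\[
\Sigma:=\sum_{n\ge0}\frac{u_n}{s_n}.
\]
The next two theorems together cover all values of the parameters.

\begin{thm}\label{thm1}
Let the BRW without cookies be transient.
\begin{enumerate}
\item Let $a>1$.
\begin{enumerate}
\item If $\Sigma<\infty$, the CBRW is transient.
\item If $\Sigma=\infty$, the CBRW is weakly recurrent when the BRW without cookies is transient to the left, and strongly recurrent otherwise.
\end{enumerate}
\item If $a\le1$, the CBRW is transient.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm2}
If the BRW without cookies is not transient, the CBRW is strongly recurrent, with one exception: if $\mu_0(1)=1$, $m_c\le1$ and $\mu_c(0)>0$, it dies out a.s.
\end{thm}

The third theorem evaluates the series. For $m_*<\infty$ write $\tau_*(t):=m_*^{-1}\sum_{k>t}k\mu_*(k)$.

\begin{thm}\label{thm3}
Let the BRW without cookies be transient and let $a>1$.
\begin{enumerate}
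\item If $a\fim>1$ then $\Sigma=\infty$, and if $a\fim<1$ then $\Sigma<\infty$.
\item Let $a\fim=1$. Put $i:=1$ if $\Delta>0$ and $i:=2$ if $\Delta=0$, and suppose that
\[
\alpha_c:=\lim_{t\to\infty}\tau_c(t)\log_at\qquad\text{and}\qquad\alpha_0:=\lim_{t\to\infty}\tau_0(t)(\log_at)^i
\]
exist in $[0,\infty)$. Then $u_n/s_n=n^{-\alpha_c-\beta+o(1)}$, where
\[
\beta:=\alpha_0/\Delta\quad\text{if }\Delta>0,\qquad\beta:=\tfrac12\big(\sqrt{1+8\alpha_0}-1\big)\quad\text{if }\Delta=0 .
\]
In particular, $\Sigma=\infty$ if $\alpha_c+\beta<1$, and $\Sigma<\infty$ if $\alpha_c+\beta>1$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $\mu_c(0)=\mu_0(0)=0$. The classification in \cite[Theorems 1.3--1.5]{BKKMP} holds without any moment assumption, except on the critical line $a>1$, $a\fim=1$. On that line it holds (the CBRW is strongly recurrent) if
\begin{equation}\label{mom}
\sum_{k\ge1}\mu_c(k)\,k\log k<\infty\qquad\text{and}\qquad\sum_{k\ge1}\mu_0(k)\,k(\log k)^i<\infty .
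\end{equation}
In particular, it holds whenever both variances are finite.
\end{cor}

The powers of the logarithms in \eqref{mom} cannot be lowered; see Section~\ref{s4}.

From \cite{BKKMP} we take the LP, the quantities $\fim,\fip$, the idea of following particles along space-time diagonals, and the observation that a large LP lives long and so leaves the other particles behind. The large deviation bounds used there are not available for heavy tails. Instead, we use the index of the diagonal as time and work with supermartingales. The most delicate case is that of a critical symmetric BRW with deaths, which needs an argument over many scales.

\section{Preliminaries}\label{s2}

The letters $c,C$ denote positive constants which may depend on the parameters of the model and may change from line to line. We often use L\'evy's zero-one law and the conditional Borel--Cantelli lemma: if $(\mathcal H_n)$ is a filtration and $E_n\in\mathcal H_{n+1}$, then a.s.\ infinitely many $E_n$ occur iff $\sum_n\p(E_n\mid\mathcal H_n)=\infty$.

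\paragraph{Generating functions.}
Let $\xi$ have law $\mu_*$ with $m_*<\infty$. Then
\[
F_*(s)=m_*s\,(1-\eps_*(s)),\qquad\eps_*(s):=\frac1{m_*}\E\sum_{0\le j<\xi}\big(1-(1-s)^j\big).
\]
The function $\eps_*$ is non-decreasing and concave, with $\eps_*(0+)=0$ and $\eps_*(1)<1$. In particular $\eps_*(s)/s$ is non-increasing. From $\sum_j(1-s)^j=1/s$ and $\frac12(js\wedge1)\le1-(1-s)^j\le js\wedge1$ we get, for $t>0$ and $y\ge2$,
\begin{gather}
\big(1-\tfrac1{st}\big)\tau_*(t)\le\eps_*(s)\le\tau_*(t)+st,\label{tail}\\
\E[\xi(\xi-1);\xi\le y]+y\,\E[\xi;\xi>y]\le Cy\,\eps_*(1/y).\label{trunc}
\end{gather}

\paragraph{The BRW without cookies.}
Let $4p_0q_0m_0^2\le1$. As in \cite{BKKMP}, let $\Lambda_n^\pm$ count the particles that are the first in their ancestral line to visit $\pm n$. Then $(\Lambda^-_n)$ and $(\Lambda^+_n)$ are GWPs. Their means are the first passage generating functions of the random walk evaluated at $m_0$, namely $\fim$ and $\fip$. Since $u_n=\p(\Lambda_n^->0)$, we have $u_{n+1}=1-\E[(1-u_n)^{\Lambda_1^-}]$, and therefore
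\begin{equation}\label{ubounds}
0<u_1\le\frac{u_{n+1}}{u_n}\le\fim\wedge1,\qquad\lim_{n\to\infty}\frac{u_{n+1}}{u_n}=\fim\wedge1 .
\end{equation}
Likewise, $+n$ is visited with probability at most $\fip^n$. Note that $\fim\le\sqrt{q_0/p_0}$ and $\fip\le\sqrt{p_0/q_0}$, with equality iff $\Delta=0$.

The successive returns to the origin form a GWP with mean $p_0m_0\fim+q_0m_0\fip=1-\Delta$. Its offspring number is a.s.\ equal to $1$ only for the simple symmetric random walk. In all other cases it dies out, and so a.s.\ every site is visited finitely often.

\paragraph{Free families.}
We label particles by finite words in the letters $(j,0)$ and $(j,c)$, $j\in\N$. Each word carries a $0$-mark and a $c$-mark, and all marks are independent. A $*$-mark consists of a number of children with law $\mu_*$ and of their steps, drawn using $p_*$. A particle uses its $c$-mark if it sits on a cookie and its $0$-mark otherwise. Its $j$-th child receives the last letter $(j,c)$ or $(j,0)$ accordingly.

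The \emph{free family} of a particle is the BRW grown from it by using $0$-marks only. A member of this family is a true particle of the CBRW iff none of its strict ancestors in the family sits on a cookie. We write $X_\nu$ for the position of $\nu$.

\paragraph{Diagonals and runs.}
A particle lies on \emph{diagonal} $k$ if its ancestral line contains exactly $k$ left steps. If it is at $x$, it lives at time $x+2k$, so the diagonals pass any given site in increasing order. Let $\ell_0:=0$, and let $\ell_k\le\infty$ be the smallest non-negative site not visited by the diagonals $0,\dots,k-1$. Then
\begin{equation}\label{rule}
\text{a particle $\nu$ on diagonal $k$ sits on a cookie iff }X_\nu\ge\ell_k .
\end{equation}
Hence the CBRW can be generated one diagonal after another. The \emph{seeds} of a diagonal are its particles whose last step went to the left; the seed of diagonal $0$ is the initial particle. For $k\ge1$ the seeds lie to the left of $\ell_k$.

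Let $N_k$ be the number of particles of diagonal $k$ at $\ell_k$. If $N_k\ge1$, these particles and their descendants on diagonal $k$ form a \emph{run} of the LP. Its length is $T_k:=\ell_{k+1}-\ell_k\ge1$, so different runs start at different sites. If $N_k=0$, we put $T_k:=0$. The children of run particles that step to the left are called \emph{emigrants}.

Under $\p_N$ we consider one run started by $N$ particles. We write $Z_j$ for the size of its $j$-th generation, $L_j$ for the number of emigrants born to that generation, and $T:=\inf\{j:Z_j=0\}$. For the run on diagonal $k$, these $L_j$ emigrants are at $\ell_k+j-1$, at distance $T_k-j+1$ from $\ell_{k+1}$. The numbers $\pi_j:=\p_1(T>j)$ satisfy $\pi_{j+1}=F_c(p_c\pi_j)$ and $\pi_j\ge\pi_1^j>0$. If $a\le1$, then $\pi_j\to0$ (as $p_c<1$) and $\pi_{j+1}/\pi_j\to a$.

We use three $\sigma$-fields.
\begin{itemize}
\item $\F_k$ is generated by the reproduction on the diagonals $0,\dots,k-1$. It determines $\ell_k$ and the seeds of diagonal $k$.
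\item $\F_k'$ contains in addition the reproduction on diagonal $k$ to the left of $\ell_k$.
\item $\G_k$ is generated by the runs on the diagonals $0,\dots,k-1$ and the entire free families of their emigrants.
\end{itemize}
Both $\F_k'$ and $\G_k$ determine $\ell_k$ and $N_k$. Given either of them, the run on diagonal $k$ has law $\p_{N_k}$, and its emigrants have independent free families.

Every particle belongs to a run or to the free family of an emigrant. So, if the BRW without cookies is transient, then a.s.\ on $\cR$
\begin{equation}\label{emig}
\text{infinitely many emigrants have a free family that visits }0.
\end{equation}

Part (a) of the next proposition is the Seneta--Heyde theorem \cite{Se,He}; see \cite[Section I.10]{AN}.

\begin{prop}\label{SH}
Let $a>1$. The following holds $\p_N$-a.s.\ on $\{T=\infty\}$.
\begin{enumerate}
\item If $a<\infty$, then $s_jZ_j$ converges to a limit in $(0,\infty)$.
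\item If $a=\infty$, then $\sum_jZ_j\theta^j=\infty$ for every $\theta\in(0,1]$.
\end{enumerate}
\end{prop}
\begin{proof}[Proof of (b)]
Truncate the offspring law of the LP so that its mean exceeds $1/\theta$. This shows that the series diverges with positive $\p_1$-probability. Its conditional probability of divergence given $j$ generations is thus bounded below on $\{Z_j\ge1\}$, and L\'evy's law applies.
\end{proof}

The next lemma says that a dying run leaves few emigrants close to the next cookie.

\begin{lem}\label{rest}
Let $a\le1$, $\theta\in(0,1)$ and $g_\theta(N):=\E_N\sum_{j<T}L_j\theta^{T-j}$. Then $g_\theta$ is finite and $g_\theta(N)=o(N)$. If $a=1$, then $g_\theta$ is bounded.
\end{lem}
\begin{proof}
Given $Z_j=z\ge1$, the emigrants born to one of the $z$ particles are independent of the extinction time of the other $z-1$, which is at most $T-j$. Hence $g_\theta(N)\le q_cm_c\sum_j\E_Nh(Z_j)$, where $h(0):=0$ and
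\[
h(z):=z\,\E_{z-1}[\theta^T]=(1-\theta)\sum_{n\ge0}\theta^nz(1-\pi_n)^{z-1}.
\]
We have $h(z)\le z$ and $h(z)=o(z)$. So $\E_Nh(Z_j)/N$ is at most $a^j$ and tends to $0$ as $N\to\infty$. For $a<1$, dominated convergence finishes the proof.

For $a=1$ we use
\[
\p_z(T=n+1)=(1-\pi_{n+1})^z-(1-\pi_n)^z\ge z(1-\pi_n)^{z-1}(\pi_n-\pi_{n+1}).
\]
Since $\sum_j\E_N[\p_{Z_j}(T=n+1)]=\sum_j\p_N(T=j+n+1)\le1$, we obtain $g_\theta(N)\le q_cm_c\sum_n\theta^n/(\pi_n-\pi_{n+1})$. This is finite because $(\pi_{n+1}-\pi_{n+2})/(\pi_n-\pi_{n+1})\to1$ by the mean value theorem.
\end{proof}

\section{Proofs of the main results}

\subsection*{Proof of Theorem~\ref{thm1}}

\textbf{Proof of part (a).}
Each run is infinite with conditional probability at least $\pi$, and no run follows an infinite one. So there are a.s.\ finitely many runs. Let $\cI$ be the event that the last one is infinite; then $\p(\cI)\ge\pi>0$. Off $\cI$ there are finitely many emigrants, so $\cR\subset\cI$ a.s.\ by \eqref{emig}.

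Fix $k$ and condition on $\G_k$, with $N_k\ge1$. For $j\ge1$ let $E_j$ be the event that an emigrant born to generation $j$ of this run has a free family visiting $0$. Given $Z_0,\dots,Z_j$ and the free families of the earlier emigrants, $E_j$ has probability $1-(1-F_c(q_cu_{\ell_k+j-1}))^{Z_j}$. Hence a.s.\ infinitely many $E_j$ occur iff
\begin{equation}\label{series}
\sum_jZ_jF_c(q_cu_{\ell_k+j-1})=\infty .
\end{equation}
We have $F_c(1)s\le F_c(s)\le m_cs$. If $a<\infty$, then \eqref{ubounds} and Proposition~\ref{SH}(a) show that, for an infinite run, \eqref{series} is a.s.\ equivalent to $\Sigma=\infty$. If $a=\infty$, both statements hold: the first by $u_j\ge u_1^j$ and Proposition~\ref{SH}(b), the second because $s_j/s_{j+1}\to\infty$.

If $\Sigma<\infty$, we conclude from \eqref{emig} that $\p(\cR)=0$. If $\Sigma=\infty$, then $\cR=\cI$ a.s., because by \eqref{rule} the free families of the emigrants of an infinite run consist of true particles.

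It remains to decide whether $\p(\cS\setminus\cI)>0$. On $\cS\setminus\cI$ there is an infinite line of descent which is bounded above and eventually stays in one free family. This has probability $0$ if the BRW without cookies dies out. It also has probability $0$ if that BRW is transient to the right, since free families are then bounded below by \eqref{ubounds} and visit every site finitely often.

If it is transient to the left, then $\fip<1$. So for some $n$ it has positive probability to survive without visiting $+n$. With positive probability the CBRW is alive at time $n$ and has made only left steps. With positive probability the particles at $-n$ then have surviving families that never visit $0$. Thus $\p(\cS\setminus\cI)>0$. \hfill$\blacksquare$

\medskip\noindent
\textbf{Proof of part (b).}
Now $a\le1$, so all runs and all diagonals are finite. For $0<\lambda<1/(p_0m_0)$ put
\[
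\kappa=\kappa(\lambda):=\sum_{j\ge0}(p_0m_0)^jq_0m_0\lambda^{j-1}=\frac{q_0m_0}{\lambda(1-p_0m_0\lambda)} .
\]
Then $\kappa=1$ at $\lambda=\fim$ and at $\lambda=1/\fip$, and $\kappa<1$ strictly between these points. Give a particle $\nu$ the weight $\lambda^{X_\nu}$. Without cookies, a particle of weight $1$ would produce seeds of the next diagonal of total expected weight $\kappa$.

Let $W_k$ be the total weight of the seeds of diagonal $k$. Let $W_k'$ be $\kappa N_k\lambda^{\ell_k}$ plus the total weight of those seeds of diagonal $k+1$ that are not emigrants. Then $W_k'$ is $\F'_k$-measurable and
\begin{equation}\label{mart}
\E[W_k'\mid\F_k]=\kappa W_k .
\end{equation}
We treat three cases, which together are exhaustive.

\medskip\noindent
\emph{Case 1: $\fip<1$.} We show that there are finitely many runs, which suffices by \eqref{emig}. Let $\theta:=\fip$, $\lambda:=1/\theta$, $V_k:=\theta^{\ell_k}W_k$ and $V_k':=\theta^{\ell_k}W_k'$. (The quantity $V_k$ is an averaged form of the number of ``type-2 particles'' in \cite{BKKMP}.) We have $\E[V_k'\mid\F_k]=V_k$, and $V_{k+1}=V_k'$ if $N_k=0$. If $N_k\ge1$, Lemma~\ref{rest} gives
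\[
\E[V_{k+1}\mid\F_k']\le\theta(V_k'-N_k)+\theta g_\theta(N_k)\le\theta V_k'+C .
\]
Let $k_j$ be the diagonal of the $j$-th run, and $v_j:=\E[V_{k_j+1};k_j<\infty]$. Optional stopping for the non-negative martingale between two runs yields $v_{j+1}\le\theta v_j+C$. Hence $(v_j)$ is bounded.

The free family of a seed at distance $d$ from $\ell_k$ reaches $\ell_k$ with probability at most $\theta^d$. Therefore
\[
\p(k_{j+1}=\infty\mid\F_{k_j+1})\ge\exp\big(-V_{k_j+1}/(1-\theta)\big)\quad\text{on }\{k_j<\infty\}.
\]
If $\inf_j\p(k_j<\infty)$ were positive, then by Markov's inequality the probabilities of the disjoint events $\{k_j<\infty=k_{j+1}\}$ would be bounded away from $0$. This is impossible.

\medskip\noindent
\emph{Case 2: $p_0>\frac12$.} Here $\fim<1$. If $\Delta=0$, then $m_0>1$, and we will need the following lemma.

\begin{lem}\label{speed}
If $m_0>1$, there is a constant $K$ such that a.s.\ on $\{\sup_kN_k=\infty\}$ we have $k\le K\ell_k$ for all large $k$.
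\end{lem}
\begin{proof}
Since $m_0>1$ and $p_0>\frac12$, there are integers $h>d\ge1$ with the following property. For a particle at $x$ at time $t$, with or without a cookie, the free families of its left-stepping children have on average at least $3$ members at $x+d$ at time $t+h$.

Suppose that $n$ particles are at $x$ at time $t$. Independently, each has with probability at least $c$ such marks that, whichever marks are used, its line of first children makes $h$ right steps. Such a line visits every site of $[x,x+h]$ before the above free families do. These families then consist of true particles up to time $t+h$. By the exponential bound for the lower tail of a sum of non-negative i.i.d.\ variables, there are thus at least $2n$ particles at $x+d$ at time $t+h$, with probability at least $1-2e^{-cn}$.

By iteration, with probability at least $1-2\sum_{j\ge0}e^{-c2^jn}$ the site $x+jd$ is occupied at time $t+jh$ for every $j$. In that event $\liminf\ell_k/k\ge2d/(h-d)$. Apply this at the first time at which some site holds at least $n$ particles, and let $n\to\infty$.
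\end{proof}

Choose $\lambda\in(\fim,1)$ close to $\fim$, as follows. If $\Delta>0$, we require $\kappa\le1$. If $\Delta=0$, then $\kappa'(\fim)=0$, so we can require $\kappa^K\fim<\lambda$. Put $\bar\kappa:=\kappa\vee1$. The emigrants of the run on diagonal $k$ have conditional expected weight $\kappa_cN_k\lambda^{\ell_k}$, where $\kappa_c=\kappa_c(\lambda):=q_cm_c/(\lambda(1-a\lambda))$.

Call this run \emph{large} if $N_k>\lambda^{-\ell_k/2}$, and let $n_k$ be the number of large runs on the diagonals $0,\dots,k-1$. The probability that a large run of length at most $t$ starts at $x$ is at most $\exp(-\pi_t\lambda^{-x/2})$. This is summable in $x$ for every $t$. Hence $n_k=o(\ell_k)$ a.s.\ on $\{\ell_k\to\infty\}$.

With $C_0:=1+\kappa_c/\kappa$ we have
\[
\E[W_{k+1}\mid\F_k']\le W_k'+\kappa_cN_k\lambda^{\ell_k}\le C_0^{\,n_{k+1}-n_k}W_k'+\kappa_c\lambda^{\ell_k/2}\ind{N_k\ge1}.
\]
So, by \eqref{mart}, $M_k:=W_k'\bar\kappa^{-k-1}C_0^{-n_k}$ satisfies
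\[
\E[M_{k+1}\mid\F_k']\le M_k+\kappa_c\lambda^{\ell_k/2}\ind{N_k\ge1}.
\]
The error terms add up to at most the constant $\kappa_c\sum_{x\ge0}\lambda^{x/2}$. By the supermartingale convergence theorem, $(M_k)$ is a.s.\ bounded. Thus a.s.
\[
N_k\fim^{\ell_k}=O\big(\bar\kappa^kC_0^{\,n_k}(\fim/\lambda)^{\ell_k}\big).
\]
On $\{\sup N_k=\infty\}$ the right-hand side decays exponentially in $\ell_k$, by the choice of $\lambda$ and Lemma~\ref{speed}. Hence $\sum_kN_k\fim^{\ell_k}<\infty$ on this event. On its complement the convergence is obvious.

For $k\ge1$, given $\G_k$, the probability that an emigrant of the run on diagonal $k$ has a free family visiting $0$ is at most $\kappa_c(\fim)N_k\fim^{\ell_k}$. The conditional Borel--Cantelli lemma and \eqref{emig} give $\p(\cR)=0$.

\medskip\noindent
\emph{Case 3: $p_0=\frac12$, $m_0=1$ and $\mu_0(0)>0$.} We show again that there are finitely many runs. The plan is to follow a population until it can no longer reach the cookies, and to show that the population it has created on cookies by then is much smaller.

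A \emph{state} is a finite set of seeds on one diagonal, with their distances $d_\nu\ge1$ to the first cookie. By \eqref{rule}, the process can be started from any state. When we do so, we give the diagonal the number $0$ and translate so that $\ell_0=0$. Let $S_k$ be the number of seeds of diagonal $k$, and put
\[
A_k:=\E[N_k\mid\F_k]=\sum_{\nu\text{ seed of diagonal }k}2^{-d_\nu}.
\]
Since $\kappa(1)=1$, a seed produces on average at most one non-emigrant seed of the next diagonal.

We first define a scale function $\phi$ on $[1,\infty)$. If $a<1$, let $\phi(y):=y$. If $a=1$, let $\phi(y):=1/s$, where $s\eps_c(s)=q_c/y$. We claim that the total number $Y:=\sum_jL_j$ of emigrants of a run satisfies
\begin{equation}\label{Y}
\E_1[1\wedge(Y/y)]\le C/\phi(y).
\end{equation}
For $a<1$ this holds because $\E_1Y<\infty$. For $a=1$, the number $\rho:=1-\E_1[(1-1/y)^Y]$ satisfies $\rho=F_c(s)$ with $s:=p_c\rho+q_c/y$. This equation says that $s\eps_c(s)=q_c/y$. So $\phi$ is well defined, and the left side of \eqref{Y} is at most $2\rho\le2s/p_c$. In both cases $\phi$ is continuous, $\phi\ge1$, and the monotonicity of $\eps_c(s)$ and $\eps_c(s)/s$ gives
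\begin{equation}\label{phi}
\sqrt\Gamma\le\phi(\Gamma y)/\phi(y)\le\Gamma\qquad(\Gamma\ge1).
\end{equation}

Note that $\eps_0(1)=\mu_0(0)>0$. For large $y$ define
\[
v:=\frac{y\,\eps_0(1/y)}{\eps_0(1)}\in[1,y],\qquad J:=\lceil4\log_2y\rceil,\qquad r:=\lceil C_1y^{1/2}v^{-2/5}\rceil,\qquad D:=C_1v^{1/20}.
\]

\begin{lem}\label{crit}
If the constant $C_1\ge1$ is large enough, the BRW without cookies has the following properties.
\begin{enumerate}
\item It is alive at time $n$ with probability at most $C/n$.
\item It visits $r$ with probability at most $1/y$.
\item For $d\le J$, it occupies $d$ at time $d$ with probability at least $2^{-d}/D$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The survival probabilities satisfy $x_{n+1}=x_n(1-\eps_0(x_n))$, so $1/x_{n+1}\ge1/x_n+\eps_0(1)$.

(b) By symmetry the probability is $u_r$. By \eqref{urec},
\[
u_{j-1}-2u_j+u_{j+1}\ge2u_j\eps_0(u_j)\qquad(j\ge1).
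\]
Suppose that $u_n\le2s$ and $u_{n+m}>s$. Summing twice and using that $(u_j)$ is non-increasing, we get $s\ge u_n-u_{n+m}\ge m^2s\,\eps_0(s)$. So the sequence needs at most $2\eps_0(s)^{-1/2}$ steps to fall from level $2s$ to level $s$. For $s\ge1/(2y)$ we have
\[
\eps_0(s)\ge c\max\{s,v/y\}\ge c\,s^{1/5}(v/y)^{4/5}.
\]
Summing over $s=2^{-j}\ge1/(2y)$ gives at most $Cy^{1/10}(y/v)^{2/5}$ steps, as required.

(c) The probability $h_d$ in question satisfies $h_d=F_0(h_{d-1}/2)\le2^{-d}$. Hence $h_d\ge2^{-d}\prod_{j=1}^J(1-\eps_0(2^{-j}))$. For every $\eta>0$, the terms $\eps_0(2^{-j})$ with $j\le8\log_2v+1$ add up to at most $\eta\log v+C_\eta$, since $\eps_0(0+)=0$. Further terms with $j\le J$ exist only if $v\le\sqrt y$. They add up to at most $C$, because $\eps_0(s)\le v(s+1/y)$. As $\eps_0\le\eps_0(1)<1$, a small $\eta$ gives the claim.
\end{proof}

The main estimate bounds the number of particles that restart the LP before the $(\F_k)$-stopping time
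\[
\sigma:=\lceil y\rceil\wedge\inf\{k:\ell_k\ge r\}.
\]

\begin{lem}\label{key}
There is a function $\delta(y)$, tending to $0$ as $y\to\infty$, such that for every initial state with $S_0\le y$
\[
M:=\E\sum_{k=1}^\sigma N_k=\E\sum_{k=1}^\sigma A_k\le\delta(y)\big(A_0+\phi(y)\big).
\]
\end{lem}
\begin{proof}
All terms $o(1)$ refer to $y\to\infty$ and are uniform in the state.

\emph{Step 1: from one diagonal to the next.} Write $\p',\E'$ for conditioning on $\F_k$, and let $Q:=\p'(N_k\ge1)$. Call a seed $\nu$ of diagonal $k$ \emph{near} if $d_\nu\le J$, and put $x:=D^{-1}\sum_{\nu\text{ near}}2^{-d_\nu}$.

Let $T^\nu$ be the number of cookies reached by the descendants of $\nu$ on diagonal $k$, so that $T_k=\max_\nu T^\nu$. For $t\ge0$, let $B_\nu(t)$ count the members of the free family of $\nu$ at $\ell_k+t$ whose path from $\nu$ has exactly one left step, made from a site below $\ell_k$. There are $d_\nu$ such paths, each of length $d_\nu+t+2$. Hence
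\[
\E'B_\nu(t)=d_\nu2^{-d_\nu-t-2}.
\]
The pairs $(T^\nu,B_\nu(\cdot))$ are independent for different $\nu$. For near seeds, $\p'(T^\nu>t)\ge2^{-d_\nu}\pi_t/D$ by Lemma~\ref{crit}(c). It follows that $x\wedge1\le2Q$, and that
\begin{equation}\label{others}
\p'(T^\nu\le t\text{ for all near seeds except at most two given ones})\le e^{1-\pi_tx}.
\end{equation}
Fix $\gamma>0$ with $a^\gamma>\frac12$, taking $\gamma=2$ if $a=1$. Since $e^{-\pi_tx}\le C\pi_t^{-\gamma}(1+x)^{-\gamma}$ and $\pi_{t+1}/\pi_t\to a$,
\begin{equation}\label{tsum}
\sum_{t\ge0}(1+t)2^{-t}e^{-\pi_tx}\le C(1+x)^{-\gamma}.
\end{equation}

Each particle counted by $N_{k+1}$ descends from a seed of diagonal $k$ along a path with one left step. Those whose left step was made from a cookie have expected number at most $\E'g_{1/2}(N_k)$. The number of the others is $\sum_\nu B_\nu(T_k)$. With $U_k:=\sum_{\nu\text{ near}}B_\nu(T_k)$, we get
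\begin{equation}\label{step}
\E'N_{k+1}\le\E'g_{1/2}(N_k)+\E'U_k+J2^{-J}S_k .
\end{equation}
Splitting according to the value $t$ of $T_k$ and using independence, \eqref{others} and \eqref{tsum}, we find
\begin{equation}\label{U}
\E'U_k\le\sum_t\sum_{\nu\text{ near}}\E'B_\nu(t)\,e^{1-\pi_tx}\le CJDx(1+x)^{-\gamma}.
\end{equation}

On $\{k+1<\sigma\}$ we have $T_k<r$. Therefore
\[
\E[S_{k+1};k+1<\sigma]\le\E[S_k+q_cm_crA_k;k<\sigma].
\]
Together with \eqref{step}, \eqref{U} and $A_k\le S_k$, this shows that $M<\infty$. It also gives $\E[S_k;k<\sigma]\le y+Cr(A_0+M)$. Since $\sigma\le\lceil y\rceil$, $2^{-J}\le y^{-4}$ and $r\le C\sqrt y$, summing \eqref{step} yields
\begin{equation}\label{M}
M\le o(1)(1+A_0+M)+M^*,\qquad M^*:=\E\sum_{k<\sigma}\big(g_{1/2}(N_k)+U_k\big).
\end{equation}
There are at most $r$ runs on the diagonals $k<\sigma$, because they start at different sites of $[0,r)$.

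\emph{Step 2: $a<1$.} By Lemma~\ref{rest}, $g_{1/2}(N)\le o(1)N+CJ\ind{N\ge1}$. Treating $x\ge J^{2/\gamma}$ and $x<J^{2/\gamma}$ separately in \eqref{U}, we get $\E'U_k\le CA_k/J+CJ^{1+2/\gamma}DQ$. Hence
\[
M^*\le o(1)(A_0+M)+CJ^{1+2/\gamma}Dr .
\]
Since $Dr\le C\sqrt y$ and $\phi(y)=y$, the lemma follows from \eqref{M}.

\emph{Step 3: $a=1$.} It suffices to prove $M^*=o(\phi(y))$. Put $\chi:=\phi(y)/\sqrt y\ge1$ and $w:=v^{2/5}$, so that $r/\phi(y)\le C/(\chi w)$. By Lemma~\ref{rest} and \eqref{U}, we have $\E'g_{1/2}(N_k)\le CQ$ and $\E'U_k\le CJDQ$. So $M^*/\phi(y)\le CJv^{-7/20}$, which is $o(1)$ if $v>J^4$.

From now on let $v\le J^4$; then $r\ge y^{1/3}$ for large $y$. Define $\tilde B_\nu(t)$ and $\tilde U_k$ by counting only members whose strict ancestors, from $\nu$ on, have at most $y$ children each. For near seeds, \eqref{trunc} gives
\[
\E'[B_\nu(t)-\tilde B_\nu(t)]\le C(J+t)\frac vy\,\E'B_\nu(t),\qquad
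\E'[\tilde B_\nu(t)^2]\le\Big(1+Cv\sum_{j\ge1}j2^{-j}\Big)\E'B_\nu(t).
\]
For the second bound, count ordered pairs of members whose last common ancestor lives $j$ generations before them. That ancestor contributes the factor $\E[\xi(\xi-1);\xi\le y]\le Cv$. Given the path of the first member, there are at most $j$ possibilities for the last $j$ steps of the second, each of weight at most $2^{-j}$.

Arguing as for \eqref{U}, we obtain $\E'[U_k-\tilde U_k]\le CJ^2D(v/y)Q\le CQ$ and
\[
\E'[\tilde U_k^2]\le C\,\frac{vJDx+(JDx)^2}{(1+x)^2}\le C(vJD+J^2D^2)Q\le CJ^2w^2Q .
\]
The last step uses $vD=C_1w^2v^{1/4}\le C_1w^2J$.

The function
\[
f(K):=\E_K[T\wedge r]=\sum_{0\le j<r}\big(1-(1-\pi_j)^K\big)
\]
is non-decreasing and concave on $\N_0$, with $f(0)=0$ and $f(1)\ge1$. As $\tilde U_k\le N_{k+1}$, for every $K\in\N$ we have
\[
\tilde U_k\le\frac K{f(K)}f(N_{k+1})+\frac{\tilde U_k^2}K .
\]
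Moreover $\E\sum_{k\le\sigma}f(N_k)=\E\sum_{k\le\sigma}(T_k\wedge r)\le3r$, because $\ell_{\sigma-1}<r$. In particular, the expected number of runs before $\sigma$ is at most $3r/f(1)$. Altogether,
\begin{equation}\label{Mstar}
\frac{M^*}{\phi(y)}\le\frac C{\chi w}\left(\frac K{f(K)}+\frac{1+J^2w^2/K}{f(1)}\right).
\end{equation}

If $\chi\ge J(\log J)^{-1/4}$, take $K:=\lceil Jw\sqrt{\log J}\rceil$. From $\pi_j\ge\pi_1^j$ we get $f(K)\ge c\log J$. So \eqref{Mstar} is at most $C(\log J)^{-1/4}$.

Now let $\chi<J(\log J)^{-1/4}$. At $s=1/\phi(y)$ we have $\eps_c(s)/s=q_c\chi^2$. Since $\pi_{j+1}=\pi_j(1-\eps_c(p_c\pi_j))$, it follows that
\[
\frac1{\pi_{j+1}}-\frac1{\pi_j}\le C\,\frac{\eps_c(\pi_j)}{\pi_j}\le C\chi^2\qquad\text{as long as }\frac1{\pi_j}\le\phi(y).
\]
As $\chi^2y^{1/3}=o(\phi(y))$, induction gives $\pi_j\ge c/(\chi^2j)$ for $1\le j\le y^{1/3}$. Summing over $K\le j<y^{1/3}$, we get $f(K)\ge cKJ/\chi^2$ for all $1\le K\le y^{1/4}$. In particular $f(1)\ge\max\{1,cJ/\chi^2\}\ge c\sqrt J/\chi$. With $K:=\lfloor y^{1/4}\rfloor$, the bound \eqref{Mstar} is at most $C\chi/J+C/\sqrt J=o(1)$.
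\end{proof}

We now finish Case 3. Start from a non-empty state. Call the members of the free families of its seeds \emph{old}, and all other particles \emph{new}. Let $\zeta$ be the first $k\ge1$ such that no old member lies both on a diagonal $\ge k$ and at a site $\ge\ell_k$. Free families are finite, so $\zeta<\infty$.

The descendants of the old seeds of diagonal $\zeta$ never meet a cookie, so deleting these seeds does not change any later run. The new seeds of diagonal $\zeta$ form the \emph{next state}. Now $\zeta$ is a stopping time for $(\F_k)$ enlarged by the old free families, and this enlargement reveals no mark of a new particle. So the successive states form a Markov chain. We start it from the seeds of diagonal $1$ of the CBRW, and it suffices to show that it a.s.\ reaches the empty state.

For a constant $\eta\in(0,1)$ chosen below, define the size of a state as $\Phi:=\phi(S_0)+A_0/\eta$, with $\Phi:=0$ for the empty state. Let $\Phi'$ be the size of the next state. Let $y\ge S_0$ be large. By Lemma~\ref{crit}(a),(b), we have $\p(\zeta>\sigma)\le CS_0/y$.

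Let $\hat S_k$ be the number of new seeds of diagonal $k$, so that $\hat S_0=0$. For $z\ge1$, subadditivity, Jensen's inequality and \eqref{Y} give
\[
\E[1\wedge(\hat S_{k+1}/z)\mid\F_k]\le1\wedge(\hat S_k/z)+CA_k/\phi(z).
\]
By optional stopping, $\p(\max_{k\le\sigma}\hat S_k\ge z)\le C(A_0+M)/\phi(z)$. Also $\E[A_\zeta;\zeta\le\sigma]\le M$. Consequently, for $t>0$ and with $C$ independent of $\eta$,
\[
\p(\Phi'>t\Phi)\le\frac{CS_0}y+\frac{C(A_0+M/\eta)}{t\Phi}.
\]

For $t\ge\eta$ put $\Gamma:=\sqrt{t/\eta}$, and choose $y$ with $\phi(y)=\Gamma\Phi$. Then $y\ge\Gamma S_0$ by \eqref{phi}. If $\Phi$ exceeds a suitable $\Phi_0=\Phi_0(\eta)$, then $y$ is so large that $\delta(y)\le\eta^2$. As $A_0\le\eta\Phi$, Lemma~\ref{key} then gives $M\le2\eta^2\Gamma\Phi$. Therefore
\[
\p(\Phi'>t\Phi)\le C/\Gamma+C\eta\Gamma/t\le C\sqrt{\eta/t}\qquad(t\ge\eta).
\]
Integrating, we get $\E[(\Phi'/\Phi)^{1/4}]\le C\eta^{1/4}$, which is at most $\frac12$ for small $\eta$.

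Hence from any state the chain a.s.\ enters $\{\Phi\le\Phi_0\}$. On this set $S_0$ is bounded, and with probability $\mu_0(0)^{S_0}$ all seeds are childless. So the chain a.s.\ reaches the empty state. \hfill$\blacksquare$

\subsection*{Proof of Theorem~\ref{thm2}}

Whatever the past, a particle has a child at a given neighbouring site with probability at least $c$. So a.s., if some site is occupied infinitely often, then all sites are, and $\cR$ occurs.

First let $4p_0q_0m_0^2>1$. The BRW without cookies has on average $\frac1{n+1}\binom{2n}n(p_0q_0m_0^2)^n$ particles at $0$ at time $2n$ whose paths never become positive. Fix $n$ such that this exceeds $1$. The free family of a particle at $x$ then contains a supercritical GWP of members at $x$ whose paths stay in $(-\infty,x]$. If $x$ carries no cookie, these members are true particles. A child that steps to the left never lands on a cookie. Thus the conditional probability of $\cR$ given the first $t$ generations is at least $c$ whenever generation $t$ is non-empty. By L\'evy's law, $\p(\cR)=\p(\cS)\ge c$.

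Now let $\mu_0(1)=1$ and $p_0=\frac12$. A simple symmetric random walk is unbounded above, so $\cS$ a.s.\ coincides with the event that all cookies are eaten. List the reproductions on cookies one by one, in order of time. After $j$ of them the population size is $1+\sum_{n\le j}(\xi_n-1)$, where the $\xi_n$ are i.i.d.\ with law $\mu_c$. Hence $\p(\cS)$ is the survival probability of a GWP with offspring law $\mu_c$. It vanishes exactly in the exceptional case.

For $x\ge1$ let $E_x$ be the event that an emigrant born on the cookie at $x$ walks to $0$ before returning to $x$. The reproduction on the cookies below $x$ and the free families of the resulting emigrants determine whether the cookie at $x$ is eaten. If it is, $E_x$ has conditional probability at least $F_c(q_c)/x$. So a.s.\ on $\cS$ infinitely many $E_x$ occur, and with them $\cR$. \hfill$\blacksquare$

\subsection*{Proof of Theorem~\ref{thm3}}

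\textbf{Proof of part (a).}
We have $s_n/s_{n+1}\to a$. By \eqref{ubounds}, the ratio of consecutive terms of $\Sigma$ tends to $a(\fim\wedge1)$, and the ratio test applies. \hfill$\blacksquare$

\medskip\noindent
\textbf{Proof of part (b).}
Taking $t=s^{-1}(\log\frac1s)^{\pm3}$ in \eqref{tail}, we see that, as $s\to0$,
\[
\eps_c(s)\log_a\tfrac1s\to\alpha_c,\qquad\eps_0(s)\big(\log_a\tfrac1s\big)^i\to\alpha_0 .
\]
Both $\log_a(1/s_n)$ and $\log_a(1/u_n)$ are asymptotic to $n$. Therefore
\[
\frac{s_0}{s_n}=a^n\prod_{j=1}^n\big(1-\eps_c(p_cs_j)\big)=a^nn^{-\alpha_c+o(1)},
\]
and $e_n:=\eps_0(p_0u_{n+1}+q_0u_{n-1})$ satisfies $n^ie_n\to\alpha_0$.

Put $x_n:=\fim u_{n-1}/u_n-1$. By \eqref{ubounds}, $x_n\ge0$ and $x_n\to0$. Since $p_0m_0\fim=\frac{1-\Delta}2$ and $q_0m_0/\fim=\frac{1+\Delta}2$, equation \eqref{urec} becomes
\begin{equation}\label{ric}
\frac{1+\Delta}2\,x_n-\frac{1-\Delta}2\,\frac{x_{n+1}}{1+x_{n+1}}=\frac{e_n}{1-e_n}.
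\end{equation}
For the sequence $b/n$ in place of $x_n$, the left side equals
\[
\frac{\Delta b}n+\frac{1-\Delta}2\,\frac{b(b+1)}{n(n+1+b)} .
\]
If $b>\beta$, this exceeds the right side of \eqref{ric} for large $n$. The map $x\mapsto x/(1+x)$ is increasing and $1$-Lipschitz on $[0,\infty)$, so subtraction gives
\[
\big(x_n-\tfrac bn\big)^+\le\big(x_{n+1}-\tfrac b{n+1}\big)^+\qquad\text{for all large }n.
\]
These numbers tend to $0$, so they vanish for large $n$. The same argument gives $x_n\ge b/n$ for large $n$ if $0<b<\beta$. Hence $nx_n\to\beta$, and
\[
u_n=\fim^n\prod_{j=1}^n(1+x_j)^{-1}=\fim^n\,n^{-\beta+o(1)}.
\]
As $a\fim=1$, the claim follows. \hfill$\blacksquare$

\subsection*{Proof of Corollary~\ref{cor}}

Condition \eqref{mom} implies $\alpha_c=\alpha_0=0$. If the BRW without cookies is transient to the left, then $u_n\not\to0$, so $\fim\ge1$. Theorems \ref{thm1}--\ref{thm3} now give the same three regimes as in \cite{BKKMP}.

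The directions of transience agree as well. A transient CBRW visits each site finitely often, by the first remark in the proof of Theorem~\ref{thm2}. If $p_0>\frac12$, its particles on negative sites lie in the free families of the finitely many visitors of $-1$, and so are finite in number. If $p_0<\frac12$, then $a\le1$, and by Case~1 only finitely many positive sites are visited. \hfill$\blacksquare$

\section{Final remarks}\label{s4}

We give two examples of the transition on the critical line. In both there are no deaths, $p_c=\frac12$, $m_c=4$ and $\fim=\frac12$. The constant $B>0$ can be prescribed freely without changing the means, by letting the tail start far out.
\begin{itemize}
\item Let $\mu_0(1)=1$, $p_0=\frac23$ and $\mu_c(k)\sim Bk^{-2}(\log k)^{-2}$. Then $\alpha_c=B/(4\log2)$ and $\beta=0$. The CBRW is strongly recurrent for $B<4\log2$ and transient for $B>4\log2$.
\item Let $\mu_c(4)=1$, $p_0=\frac45$, $m_0=\frac54$ and $\mu_0(k)\sim Bk^{-2}(\log k)^{-3}$. Then $\Delta=0$, $\alpha_c=0$ and $\alpha_0=2B/(5(\log2)^2)$. The CBRW is strongly recurrent for $B<\frac52(\log2)^2$ and transient for $B>\frac52(\log2)^2$. Here both laws have a finite $k\log k$ moment.
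\end{itemize}
Similarly, if $\Delta>0$, a tail $\mu_0(k)\sim Bk^{-2}(\log k)^{-2}$ with large $B$ gives transience on the critical line. So Corollary~\ref{cor} becomes false if any power of the logarithm in \eqref{mom} is lowered. When $\alpha_c+\beta=1$, or when the limits in Theorem~\ref{thm3}(b) do not exist, the answer is still given by the series $\Sigma$.

\end{document}
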